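\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}

\title{The exact Hausdorff measure of the boundary of\\ one-dimensional super-Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X(t,x)$ be the density of super-Brownian motion on the line. Hughes and Perkins showed that, for fixed $t$, the set $\partial\{x:X(t,x)>0\}$ has Hausdorff dimension $\alpha=2-2\lambda_0$ a.s.\ on survival, where $-\lambda_0$ is the lead eigenvalue of a killed Ornstein--Uhlenbeck generator. We prove that its exact Hausdorff measure function is $r^\alpha(\log\log 1/r)^{1-\alpha}$, and that the resulting measure is a constant multiple of the boundary local time. We also show that $X(t,\cdot)$ is strictly positive on the interior of its support. This proves the conjectures of Hughes and Perkins that there are no isolated zeros and that the local time lives on the boundary of the support. Finally, the local time is continuous in $t$, and at all times simultaneously the boundary has dimension $\alpha$ or $0$ in each open set, according as the local time charges that set or not.
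\end{abstract}

\section{Introduction and Statement of Results}

Under $P_\mu$, let $X$ be super-Brownian motion on $\R$ with branching rate one, started from a finite measure $\mu\neq0$. For $t>0$ the measure $X_t$ has a jointly continuous density, which solves
\begin{equation}\label{spde}
\frac{\partial X}{\partial t}=\frac12\frac{\partial^2X}{\partial x^2}+\sqrt X\,\dot W
\end{equation}
for a space-time white noise $\dot W$. We write $\N_x$ for the canonical measure with ancestor at $x$, $\nu(f)$ for $\int f\,d\nu$, and $S(X_t)$ for the closed support of $X_t$. Our subject is the compact set
\[
BZ_t=\partial\{x:X(t,x)>0\}=\{x\in S(X_t):X(t,x)=0\}.
\]

The size of $BZ_t$ is governed by the function $F(y)=\N_0(X(1,y)>0)$, a positive even solution of
\begin{equation}\label{Fode}
\tfrac12F''+\tfrac y2F'+F-\tfrac12F^2=0 .
\end{equation}
Let $\gamma$ be the standard normal law. Let $-\lambda_0$ be the lead eigenvalue of $\psi\mapsto\frac12\psi''-\frac y2\psi'-F\psi$ on $L^2(\gamma)$, and $\psi_0>0$ its unit eigenfunction. Set
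\[
\alpha=2-2\lambda_0 .
\]
Mueller, Mytnik and Perkins \cite{MMP} proved that $0<\alpha<1$, that $\dim BZ_t\le\alpha$ a.s., and that equality holds with positive probability. Hughes and Perkins \cite{HP} showed that equality holds a.s.\ on $\{X_t\ne0\}$, and reported Zhu's numerical value $\alpha\approx0.224$. One motivation for this work was the question of pathwise uniqueness in \eqref{spde}, to which a recent preprint of Li and Sun \cite{LS} gives a negative answer.

The proof in \cite{HP} uses the boundary local time constructed by Hughes \cite{H}. We need the following facts about it; see Theorems 1.1, 1.2, 1.5 and 1.9 and Proposition 1.6 of \cite{H}.

\medskip
\noindent\textbf{Theorem A.} \emph{Let $t>0$.}

\emph{(a) Under $P_\mu$ and $\N_0$, the measures $\lambda^{2\lambda_0}X(t,x)e^{-\lambda X(t,x)}dx$ converge in measure, as $\lambda\to\infty$, to a finite atomless random measure $L_t$ supported on $BZ_t$.}

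\emph{(b) There are constants $C_A,C_B>0$ such that, for Borel $f\ge0$,}
\[
\N_0(L_t(f))=C_At^{-\lambda_0}\int f(\sqrt t\,z)\psi_0(z)\,d\gamma(z),\qquad \N_0(L_t(\R)^2)\le C_Bt^{1-2\lambda_0}.
\]

\emph{(c) If $X$ is the sum of independent super-Brownian motions $X^1,\dots,X^n$ with boundary local times $L^i_t$, then}
\begin{equation}\label{decomp}
L_t(dx)=\sum_i1\big(X^j(t,x)=0\text{ for all }j\ne i\big)\,L^i_t(dx).
\end{equation}

Hughes \cite[Section 1]{H} raised the problem of finding the exact Hausdorff measure function of $BZ_t$. Our main result solves it, and recovers $L_t$ from the set $BZ_t$ alone. Let $\cH^\varphi$ be the Hausdorff measure associated with
\[
\varphi(r)=r^\alpha\big(\log\log(1/r)\big)^{1-\alpha}\qquad(r\text{ small}).
\]

\begin{theorem}\label{main}
There is a universal constant $\kappa\in(0,\infty)$ such that for every $\mu$ and $t>0$, $P_\mu$-a.s.\ and $\N_0$-a.e.,
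\[
\cH^\varphi(A\cap BZ_t)=\kappa L_t(A)\qquad\text{for all Borel }A\subset\R.
\]
In particular $0<\cH^\varphi(BZ_t)<\infty$ on $\{X_t\ne0\}$.
\end{theorem}

This is the analogue of the theorem of Taylor and Wendel \cite{TW} on the zero set of a stable process, where a measure function of the same form appears. For the support of super-Brownian motion in dimensions two and higher, results of this type are in \cite{P89,DP,LGP}.

It is clear that $\partial S(X_t)\subset BZ_t$, but the density might also vanish inside its support. Hughes and Perkins \cite[Theorem 1.3]{HP} proved that $\partial S(X_t)$ is contained in the support of $L_t$. They conjectured that $X(t,\cdot)$ has no isolated zeros and that $L_t$ is supported on $\partial S(X_t)$, and they left open whether $BZ_t=\partial S(X_t)$. The next result settles all three questions.

\begin{theorem}\label{holes}
For every $\mu$ and $t>0$, $P_\mu$-a.s.\ and $\N_0$-a.e., the set $\{x:X(t,x)>0\}$ is the interior of $S(X_t)$, and
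\[
BZ_t=\partial S(X_t)=\operatorname{supp}L_t .
\]
In particular $X(t,\cdot)$ has no isolated zeros.
\end{theorem}

\begin{corollary}\label{cor}
For $t>0$, $P_\mu$-a.s.\ and $\N_0$-a.e., every open set $U$ which meets $BZ_t$ satisfies $0<\cH^\varphi(U\cap\partial S(X_t))<\infty$, and hence $\dim(U\cap\partial S(X_t))=\alpha$.
\end{corollary}
\begin{proof}
By the two theorems this Hausdorff measure equals $\kappa L_t(U)$, which is positive and finite.
\end{proof}

For the range of super-Brownian motion in dimensions two and three, the dimension of the topological boundary and the support of the corresponding local time were found in \cite{HMP} and \cite{Hong}.

The results above, like those of \cite{MMP,H,HP}, concern a fixed time. We can also describe the dimension at all times at once. We use the convention $\dim\emptyset=0$.

\begin{theorem}\label{alltimes}
(a) Under $P_\mu$ and $\N_0$, the process $(L_t,t>0)$ has a weakly continuous version. For this version, outside a single null set, for all $t>0$ and all open $U\subset\R$,
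\[
\dim(U\cap BZ_t)=\begin{cases}\alpha&\text{if }L_t(U)>0,\\ 0&\text{if }L_t(U)=0.\end{cases}
\]
In particular $\{t>0:\dim BZ_t=\alpha\}$ is open, and has full Lebesgue measure in $\{t>0:X_t\ne0\}$.

(b) With positive $P_\mu$-probability there are a time $T>0$ and an open interval $U$ such that $U\cap BZ_T$ is non-empty and has dimension $0$.
\end{theorem}

Part (b) shows that Theorem~\ref{holes} and Corollary~\ref{cor} do not hold at all times simultaneously. We do not know whether Theorem~\ref{main} does, or whether the whole of $BZ_t$ can have dimension $0$ before extinction. We also do not compute $\kappa$.

The energy method used in \cite{H,HP} needs two moments of $L_t$. To find the iterated logarithm we need its upper tail, which is controlled by the following inequality.

\begin{proposition}\label{expmom}
There is a constant $c_1>0$ such that for all $\mu$, all $t>0$ and all intervals $J\subset\R$,
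\[
E_\mu\big(e^{\theta L_t(J)}\big)\le\exp\big(2\theta E_\mu(L_t(J))\big)\qquad\text{for }0\le\theta\le c_1t^{-\alpha/2}.
\]
\end{proposition}

The reason is that the martingale $E_\mu(L_t(J)|\cF_s)$ fluctuates no faster than a Feller diffusion run for a time of order $t^{\alpha/2}$. It follows that the probability that a unit interval carries local time of order $n^{1-\alpha}$ decays exponentially in $n$. Conversely, such a value is produced by $n$ evenly spaced clusters of age $n^{-2}$, and this configuration has only an exponential cost. Taking $n$ of order $\log\log(1/r)$ explains $\varphi$.

The other ingredient is a description of \emph{every} point $x\in BZ_t$. We show that for most small $r$, on a logarithmic scale, the mass of $X_{t-r^2}$ within distance $O(r)$ of $x$ is comparable to $r^2$. At each such scale a gap in $S(X_t)$ opens near $x$ with conditional probability bounded below. Martingale convergence as $s\uparrow t$, a device we take from \cite{HP}, then gives Theorem~\ref{holes}. The same scales provide the repeated trials needed for a covering by good and bad intervals in the manner of \cite{TW,LGP}.

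Section~\ref{prelim} collects preliminaries and Section~\ref{tails} proves the tail estimates. Theorems~\ref{holes}, \ref{main} and \ref{alltimes} are proved in Sections~\ref{scales}, \ref{haus} and \ref{time}, respectively.

\section{Some Preliminaries}\label{prelim}

The letters $c,C$ denote positive constants which may change from line to line. They are universal unless a dependence is indicated. We write $\cD_k$ for the family of dyadic intervals $[j2^{-k},(j+1)2^{-k})$, $j\in\Z$, and $I_k(x)$ for the one containing $x$.

\subsection{Super-Brownian Motion}

The standard facts below may be found in \cite{P,LG}. Let $(\cF_s)$ be the usual augmentation of the filtration of $X$. Since $X_t=X_{t-}$, L\'evy's theorem shows that $E(Y|\cF_s)\to Y$ a.s.\ as $s\uparrow t$, for any integrable function $Y$ of $X_t$. The supports $S(X_t)$ are uniformly bounded for $t$ in a compact subset of $(0,\infty)$. The density is locally H\"older continuous of order $1/5$ on $(0,\infty)\times\R$ (see \cite{KS} and \cite[Section III.4]{P}). If $f_s(y)$ is $C^{1,2}$ and bounded together with its derivatives, then
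\begin{equation}\label{MP}
dX_s(f_s)=X_s\big(\partial_sf_s+\tfrac12f_s''\big)\,ds+\int f_s(y)\,M(ds,dy),
\end{equation}
where $M$ is an orthogonal martingale measure with intensity $X_s(dy)\,ds$.

For $r>0$ and $x\in\R$, the process $r^{-2}X_{r^2s}(x+r\,\cdot)$ is again a super-Brownian motion. By Theorem A(a), its boundary local time at time $t/r^2$ is $r^{-\alpha}L_t(x+r\,\cdot)$. We refer to this as scaling.

Under $P_\mu$, $X$ is the sum of the atoms of a Poisson process with intensity $\int\N_y(\cdot)\,\mu(dy)$, and $\N_y(X_t\ne0)=2/t$. Put $\Pi^y_t=\N_y(X_t\in\cdot\,|X_t\ne0)$. Then $X_t$ is the sum of finitely many clusters $X_t^i$, with roots $y_i$, and the pairs $(y_i,X^i_t)$ form a Poisson process with intensity $(2/t)\mu(dy)\Pi_t^y$. Under $P_{\delta_0}$ there is a positive probability that exactly one atom is alive at a given time $\varepsilon>0$. Conditioning on this event transfers our almost sure statements from $P_{\delta_0}$ to $\N_0$, so we only treat $P=P_\mu$.

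Convergence in probability survives conditioning and absolutely continuous changes of law. Hence the Markov and strong Markov properties of $X$ may be applied to $L_t$. For the same reason \eqref{decomp} holds for independent clusters with laws $\Pi_t^{y_i}$: apply Theorem A(c) to processes started from $\delta_{y_i}$, and condition each to have one cluster (see also \cite[Theorem 1.8]{H}).

The hitting estimate of \cite{DIP}, in the form given in \cite[Theorem 2.3]{HP}, states that
\begin{equation}\label{DIP}
\N_0\big(X_s([a,\infty))>0\text{ for some }s\le1\big)\le Cae^{-a^2/2}\qquad(a>2).
\end{equation}
Throughout we let $g(y)=1/\cosh y$, and note that $g(y+z)\le e^{|z|}g(y)$. By \eqref{DIP} and $\N_y(X_{1/2}\ne0)=4$,
\begin{equation}\label{w}
w(y):=\N_y\big(X_u([-1,1])>0\text{ for some }u\in[\tfrac12,1]\big)\le Cg(y).
\end{equation}

For $\lambda\in(0,\infty]$, put $v^\lambda_\tau(y)=\N_y(1-e^{-\lambda X(\tau,0)})$, so that
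\[
E_\mu\big(e^{-\lambda X(\tau,x)}\big)=\exp\big(-\mu(v^\lambda_\tau(\cdot-x))\big).
\]
These functions are positive and even, increase with $\lambda$, and satisfy $v_\tau^\lambda(y)=\tau^{-1}v_1^{\lambda\sqrt\tau}(y/\sqrt\tau)$. They solve $\partial_\tau v=\frac12v''-\frac12v^2$ (see \cite[Sections 1 and 3]{MMP}). Since $v^\lambda_\tau\le2/\tau$, parabolic regularity bounds their derivatives when $\tau$ is bounded away from $0$. We write
\[
V_\tau(y)=v^\infty_\tau(y)=\tau^{-1}F(y/\sqrt\tau).
\]
By \cite[Section 3, in particular Lemma 3.2]{MMP}, we have $F(0)<2$, $F'<0$ on $(0,\infty)$, and for some $c_0>0$,
\begin{equation}\label{Fasym}
F(y)\sim c_0ye^{-y^2/2},\qquad -F'(y)\sim c_0y^2e^{-y^2/2}\qquad(y\to\infty).
\end{equation}

\subsection{The Mean of the Local Time}

By Theorem A(b), the mean measure of $L_\tau$ under $\N_0$ has density
\[
h_\tau(y)=\tau^{(\alpha-3)/2}h(y/\sqrt\tau),\qquad h(y)=C_A(2\pi)^{-1/2}\psi_0(y)e^{-y^2/2}.
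\]
The function $h$ is positive and even. It satisfies $h(y)\le Ce^{-y^2/4}$ by \cite[Theorem 2.3(d)]{MMP}. The eigenvalue equation for $\psi_0$ becomes
\begin{equation}\label{hode}
h''+yh'+(3-\alpha)h=2Fh,\qquad\text{equivalently}\qquad \partial_\tau h_\tau=\tfrac12h_\tau''-V_\tau h_\tau .
\end{equation}
Applying \eqref{decomp} to the clusters and using the Mecke formula for Poisson processes, one obtains the first moment formula \cite[Theorem 1.7]{H}
\begin{equation}\label{mean}
E_\mu(L_\tau(J))=\int_J\mu(h_\tau(x-\cdot))\,e^{-\mu(V_\tau(x-\cdot))}\,dx .
\end{equation}

\begin{lemma}\label{profiles}
We have $h(y)\le C|F'(y)|$ for $|y|\ge1$. In particular $h(y)\le C(1+y^2)e^{-y^2/2}$ on $\R$.
\end{lemma}
\begin{proof}
Let $f=-F'$. As in \cite[Proposition 3.5]{HP}, we differentiate \eqref{Fode}, and obtain $f''+yf'+3f=2Ff$. Together with \eqref{hode} this shows that $D=e^{y^2/2}(h'f-hf')$ satisfies $D'=\alpha e^{y^2/2}hf>0$ on $(0,\infty)$. If $D$ were positive somewhere on $(0,\infty)$, then by \eqref{Fasym}
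\[
(h/f)'=De^{-y^2/2}f^{-2}\ge cy^{-4}e^{y^2/2}\qquad\text{for large }y.
\]
This contradicts the bound $h/f\le Ce^{y^2/4}$ on $[1,\infty)$. So $D\le0$, and $h/f$ is non-increasing on $(0,\infty)$.
\end{proof}

Integrating $(e^{y^2/2}h')'=e^{y^2/2}(2F-3+\alpha)h$ now shows that $h'$ and $h''$ have Gaussian decay, so $h_\tau$ may be used in \eqref{MP}. The next bound is uniform over all initial measures.

\begin{lemma}\label{unif}
For every finite measure $\mu$, every $\tau>0$ and every interval $J$ of length $\sqrt\tau$,
\[
\int_J\mu(h_\tau(x-\cdot))\,e^{-\mu(V_\tau(x-\cdot))/2}\,dx\le C\tau^{\alpha/2}.
\]
\end{lemma}
\begin{proof}
By scaling, take $\tau=1$ and $J=[0,1]$. Let $Z_-(x),Z_0(x),Z_+(x)$ be the integrals of $F(x-y)\mu(dy)$ over $(-\infty,-1)$, $[-1,2]$ and $(2,\infty)$. The functions $Z_\pm$ are monotone on $J$, and Lemma~\ref{profiles} gives
\[
\mu(h(x-\cdot))\le C\big(|Z_-'(x)|+Z_0(x)+|Z_+'(x)|\big)\qquad(x\in J).
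\]
Here we used $h\le CF$ on $[-2,2]$ for the middle term. Now $Z_0e^{-Z_0/2}\le1$, and monotonicity gives $\int_J|Z_\pm'|e^{-Z_\pm/2}dx\le2$.
\end{proof}

For $0\le s<t$, we write $\tau=t-s$ from now on, and put
\[
H_s(x)=X_s(h_\tau(x-\cdot)),\qquad Z_s(x)=X_s(V_\tau(x-\cdot)),\qquad \ell^t_s(J)=\int_JH_s(x)e^{-Z_s(x)}dx .
\]
By \eqref{mean}, $\ell^t_s(J)$ is a continuous version of $E(L_t(J)|\cF_s)$. We drop the superscript when $t$ is fixed. For an interval $J$, Lemma~\ref{unif} gives the deterministic bound
\begin{equation}\label{ellbound}
\ell_s(J)\le C\tau^{\alpha/2}\big(1+|J|/\sqrt\tau\big).
\end{equation}

\section{Tail Estimates for the Local Time}\label{tails}

\begin{lemma}\label{bracket}
There is a constant $C_1$ such that for every bounded interval $J$ and $0\le s<t$,
\[
d\langle\ell(J)\rangle_s\le C_1(t-s)^{\alpha/2-1}\ell_s(J)\,ds .
\]
\end{lemma}
\begin{proof}
By \eqref{MP} and \eqref{hode}, the drifts of $H_s(x)$ and $Z_s(x)$ are $X_s((V_\tau h_\tau)(x-\cdot))$ and $\frac12X_s(V_\tau^2(x-\cdot))$. It\^o's formula and the stochastic Fubini theorem give
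\[
d\ell_s(J)=\int\big(a_s(y)-b_s(y)\big)M(ds,dy),
\]
where
\[
a_s(y)=\int_Jh_\tau(x-y)e^{-Z_s(x)}dx,\qquad b_s(y)=\int_JV_\tau(x-y)H_s(x)e^{-Z_s(x)}dx .
\]
Since $a_s\le\|h_\tau\|_1=C\tau^{\alpha/2-1}$ and $X_s(a_s)=\ell_s(J)$, we have $X_s(a_s^2)\le C\tau^{\alpha/2-1}\ell_s(J)$.

Write $b_s(y)^2$ as an integral over $(x,x')\in J^2$. By symmetry, at the cost of a factor $2$, we may restrict to $Z_s(x')\ge Z_s(x)$. There $e^{-Z_s(x')}\le e^{-Z_s(x)/2}e^{-Z_s(x')/2}$, and so
\[
X_s(b_s^2)\le2\int_JH_s(x)e^{-3Z_s(x)/2}\int V_\tau(x-y)\Big[\int_\R V_\tau(x'-y)H_s(x')e^{-Z_s(x')/2}dx'\Big]X_s(dy)\,dx .
\]
Cut $\R$ into intervals of length $\sqrt\tau$. Lemma~\ref{unif} and the decay of $F$ bound the term in square brackets by $C\tau^{\alpha/2-1}$. The remaining integral in $y$ equals $Z_s(x)$, and $Ze^{-Z/2}\le1$. Thus $X_s(b_s^2)\le C\tau^{\alpha/2-1}\ell_s(J)$ as well.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{expmom}]
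By monotone convergence we may assume that $J$ is bounded. Let $c_1=\alpha/(2C_1)$. For $0\le\theta\le c_1t^{-\alpha/2}$ put
\[
\theta_s=\frac{\theta}{1-\theta(C_1/\alpha)(t-s)^{\alpha/2}}\le2\theta .
\]
Then $\theta_s'=-\frac12C_1(t-s)^{\alpha/2-1}\theta_s^2$. By Lemma~\ref{bracket}, $\exp(\theta_s\ell_s(J))$ is a non-negative local supermartingale on $[0,t)$. It converges to $\exp(\theta L_t(J))$ as $s\uparrow t$, and Fatou's lemma completes the proof.
\end{proof}

By the Markov property,
\begin{equation}\label{condexp}
E\big(e^{\theta L_t(J)}\big|\cF_s\big)\le e^{2\theta\ell_s(J)}\qquad\text{for }0\le\theta\le c_1(t-s)^{-\alpha/2}.
\end{equation}

We turn to the lower bound on the tail. For $R\ge1$, call a finite measure $\nu$ \emph{$R$-regular} if
\[
\nu(g)\le R\qquad\text{and}\qquad\nu([-R,R])\ge1/R .
\]

\begin{proposition}\label{lowertail}
There are constants $c_2,C_2>0$, and for each $R\ge1$ a constant $c(R)>0$, such that for every $R$-regular $\nu$ and every $n\in\{2,4,8,\dots\}$,
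\[
P_\nu\big(L_1([0,1])\ge c_2n^{1-\alpha}\big)\ge c(R)e^{-C_2n}.
\]
\end{proposition}
\begin{proof}
First consider a sum of $n$ independent clusters with laws $\Pi^{y_i}_{n^{-2}}$, where $y_i\in[(i-1)/n,i/n)$, and let $Y$ be its local time on $[0,1]$. By \eqref{decomp},
\[
E(Y)=\sum_{i=1}^n\int_0^1\tfrac12n^{1-\alpha}h(n(x-y_i))\prod_{j\ne i}\big(1-\tfrac12F(n(x-y_j))\big)\,dx .
\]
In the $i$th term keep only $x\in[(i-1)/n,i/n)$. There $h(n(x-y_i))\ge c$, and the product is at least $\prod_{l\ge0}(1-F(l)/2)^2$, which is positive by $F(0)<2$ and \eqref{Fasym}. So $E(Y)\ge cn^{1-\alpha}$. By Theorem A(b), the total local time of each cluster has $L^2$ norm at most $Cn^{-\alpha}$, so $\|Y\|_2\le Cn^{1-\alpha}$. The Paley--Zygmund inequality now gives
\begin{equation}\label{PZ}
P(Y\ge c_2n^{1-\alpha})\ge c,
\end{equation}
uniformly in $n$ and the $y_i$.

Next we find this configuration inside a single cluster. Let $A=[0,\frac12)$ and $B=[\frac12,1)$. Apply the Markov property of $\N_y$ at time $3/4$. For the process restarted from $X_{3/4}$, keep only the event that exactly two clusters survive for time $1/4$, one rooted in $A$ and one in $B$. Writing $*$ for the law of an independent sum, we obtain the inequality of measures
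\[
\Pi^y_1\ge32\,\N_y\Big(e^{-8X_{3/4}(\R)}\int_A\int_B\Pi^{y_1}_{1/4}*\Pi^{y_2}_{1/4}\,X_{3/4}(dy_2)X_{3/4}(dy_1)\Big).
\]
The right side has total mass $p(y)=32\,\N_y\big(e^{-8X_{3/4}(\R)}X_{3/4}(A)X_{3/4}(B)\big)$. This is positive by the second moment formula for $X$. It is continuous in $y$ by translation invariance and dominated convergence. Let $p_0=\min_{[0,1]}p$ and $p_R=\min_{[-R,R]}p$.

By scaling, the same inequality splits a cluster of age $4^{-k}$ rooted in $I\in\cD_k$ into two clusters of age $4^{-k-1}$ rooted in the two halves of $I$, with mass at least $p_0$. After $n-1$ splittings we see that, for $|y|\le R$, the law $\Pi_1^y$ dominates $p_Rp_0^{n-2}$ times a mixture of the laws considered in \eqref{PZ}. Hence
\[
\N_y\big(L_1([0,1])\ge c_2n^{1-\alpha}\big)\ge c\,p_Rp_0^{n-2}\qquad(|y|\le R).
\]

Finally, under $P_\nu$, consider the event that exactly one cluster at time $1$ charges $[-1,1]$, and that this cluster has local time at least $c_2n^{1-\alpha}$ on $[0,1]$. On this event $L_1([0,1])\ge c_2n^{1-\alpha}$ by \eqref{decomp}. By \eqref{w}, its probability is at least
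\[
e^{-\nu(w)}\int\N_y\big(L_1([0,1])\ge c_2n^{1-\alpha}\big)\,\nu(dy)\ge e^{-CR}R^{-1}c\,p_Rp_0^{n-2}.\qedhere
\]
\end{proof}

\section{Regular Scales and Proof of Theorem~\ref{holes}}\label{scales}

For $0\le s<t$ and $\tau=t-s$, define the rescaled measure and the logarithmic clock by
\[
\xi_s^{t,x}(A)=\tau^{-1}X_s(x+\sqrt\tau A),\qquad \rho_t(ds)=\frac{ds}{t-s}.
\]
Let $E_n(t,x)$ be the event that $X_u([x-2^{-n},x+2^{-n}])>0$ for some $u\in[t-\frac124^{-n},t]$.

\begin{lemma}\label{LD}
There is a universal $\eta>0$ with the following property. For $K>1$ there is $C=C(K,\mu)$ such that for all $t\in[1/K,K]$, $x\in\R$, $a>0$, $R\ge1$ and $n\ge1$ with $4^{-n}<t$:
\begin{align*}
\text{(a)}&\quad P\Big(X(t,x)\le2^{-n},\ \int_0^{t-4^{-n}}\xi^{t,x}_s(g)\,\rho_t(ds)\ge a\Big)\le Ce^{-\eta a};\\
\text{(b)}&\quad P\Big(E_n(t,x),\ \rho_t\{s\le t-4^{-n}:\xi^{t,x}_s([-R,R])\le1/R\}\ge a\Big)\le C4^ne^{-Ra/32}.
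\end{align*}
\end{lemma}
\begin{proof}
Write $\xi_s=\xi_s^{t,x}$ and $W_s=\xi_s(g)$. Drifts and quadratic variations will be given per unit of $\rho_t$. By \eqref{MP}, $W$ has drift $\xi_s(\cL g)$ and quadratic variation $\xi_s(g^2)$, where $\cL g=\frac12g''+\frac y2g'+g$. Since $g''\le g$ and $y\tanh y\ge|y|-1$,
\begin{equation}\label{Lg}
\cL g(y)\le(2-|y|/2)\,g(y).
\end{equation}

(a) Let $\lambda=2^n$ and $Z^\lambda_s=X_s(v^\lambda_\tau(\cdot-x))=\xi_s(v)$, where $v=v_1^{\lambda\sqrt\tau}$. This process has drift $\frac12\xi_s(v^2)$. For $s\le t-4^{-n}$ we have $\lambda\sqrt\tau\ge1$, so $v\ge q:=\min_{[-8,8]}v^1_1>0$ on $[-8,8]$. Let $\eta=\min(1,q^2/32)$ and
\[
Y_s=\exp\Big(-\tfrac12Z^\lambda_s+\eta W_s+\eta\int_0^sW_u\,\rho_t(du)\Big).
\]
By It\^o's formula and \eqref{Lg}, the drift of $Y$ is $Y_s$ times the $\xi_s$-integral of
\[
-\tfrac14v^2+\eta\cL g+\eta g+\tfrac12\big(\eta g-\tfrac12v\big)^2\le-\tfrac18v^2+\eta(4-|y|/2)g .
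\]
The right side is non-positive, both for $|y|\ge8$ and, by the choice of $\eta$, for $|y|\le8$. So $Y$ is a supermartingale on $[0,t-4^{-n}]$, and $Y_0\le e^{\eta K\mu(\R)}$. At $s=t-4^{-n}$,
\[
P(X(t,x)\le2^{-n}|\cF_s)\le e\cdot e^{-Z_s^\lambda}\le e\,Y_s\exp\Big(-\eta\int_0^sW_u\,\rho_t(du)\Big),
\]
and (a) follows.

(b) Before extinction $W>0$, and $\sqrt W$ has drift $\beta_s\sqrt{W_s}$, where
\[
\beta_s=\frac{\xi_s(\cL g)}{2W_s}-\frac{\xi_s(g^2)}{8W_s^2}\le1 .
\]
Suppose that $\xi_s([-R,R])\le1/R$. If $\xi_s(g1_{\{|y|>R\}})\ge W_s/2$, then \eqref{Lg} gives $\beta_s\le1-R/8$. Otherwise Cauchy--Schwarz gives $W_s^2/4\le\xi_s(g^2)/R$, so that $\beta_s\le1-R/32$. Let $T_s=\rho_t\{u\le s:\xi_u([-R,R])\le1/R\}$. Since $\rho_t([0,s])=\log(t/\tau)$, it follows that
\[
(\tau/t)\,e^{RT_s/32}\sqrt{W_s}
\]
is a supermartingale (it vanishes from the extinction time on). At $s=t-4^{-n}$, scaling and \eqref{w} give
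\[
P(E_n(t,x)|\cF_s)\le\min(1,\xi_s(w))\le C\sqrt{W_s}.
\]
Thus the probability in (b) is at most $Ct4^ne^{-Ra/32}\sqrt{W_0}$, and $W_0\le K\mu(\R)$.
\end{proof}

The rates in Lemma~\ref{LD} can be made large enough to survive a union bound over space and time.

\begin{proposition}\label{regular}
There is a universal $R\ge1$ such that a.s., for every $t>0$, all sufficiently large $n$ (depending on $\omega$ and $t$), and all $x\in BZ_t$,
\[
\rho_t\{s\le t-4^{-n}:\xi^{t,x}_s\text{ is not $R$-regular}\}\le n/10 .
\]
\end{proposition}
\begin{proof}
Fix $K>1$. Let $\Gamma_n$ be the set of points of $2^{-6n}\Z^2$ in $[1/K,K]\times[-n,n]$, so that $|\Gamma_n|\le C(K)n2^{12n}$. Apply Lemma~\ref{LD}(a) with $a=9n/\eta$, and Lemma~\ref{LD}(b) with $a=n/40$ and $R_1=12800$ in place of $R$. Since $2^{12}<e^9$ and $2^{14}<e^{10}$, the Borel--Cantelli lemma shows that a.s., for large $n$, neither event occurs at any point of $\Gamma_n$.

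Let $t\in(1/K,K)$ and $x\in BZ_t$. The following assertions hold for large $n$, uniformly in $x$. There is $(t',x')\in\Gamma_n$ with $0\le t'-t\le2^{-6n}$ and $|x'-x|\le2^{-6n}$. As $X(t,x)=0$, H\"older continuity gives $X(t',x')\le2^{-n}$. As $x\in S(X_t)$, the event $E_n(t',x')$ occurs.

For $s\le t-4^{-n}$ we have $\tau\le t'-s\le2\tau$ and $|x-x'|\le\sqrt\tau$. Therefore $\rho_t\le2\rho_{t'}$ on this range, and for $R\ge2R_1+1$,
\[
\xi^{t,x}_s(g)\le2e\,\xi^{t',x'}_s(g),\qquad \xi^{t,x}_s([-R,R])\ge\xi^{t',x'}_s([-R_1,R_1]).
\]
The first inequality gives $\int_0^{t-4^{-n}}\xi^{t,x}_s(g)\rho_t(ds)\le36en/\eta$. If also $R\ge720e/\eta$, the times $s\le t-4^{-n}$ with $\xi_s^{t,x}(g)>R$ thus have $\rho_t$-measure at most $n/20$. By the second inequality, the same bound holds for the times with $\xi^{t,x}_s([-R,R])<1/R$.
\end{proof}

From now on $R$ is the constant of Proposition~\ref{regular}.

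\begin{proof}[Proof of Theorem~\ref{holes}]
Fix $t$ and an open interval $U$ with rational endpoints. As $s\uparrow t$ through the rationals, a.s.,
\begin{equation}\label{levy}
P_{X_s}\big(U\not\subset S(X_{t-s})\big)\to1_{\{U\not\subset S(X_t)\}},\qquad
P_{X_s}\big(L_{t-s}(U)>0\big)\to1_{\{L_t(U)>0\}} .
\end{equation}
Suppose that $x\in U\cap BZ_t$. Since $\rho_t([0,t-4^{-n}])=n\log4+\log t$, Proposition~\ref{regular} provides times $s$ arbitrarily close to $t$ at which $\xi_s^{t,x}$ is $R$-regular. By continuity there are rational times arbitrarily close to $t$ at which it is $2R$-regular. Every $2R$-regular $\nu$ satisfies
\[
P_\nu(X_1([-1,1])=0)\ge e^{-\nu(w)}\ge c,\qquad P_\nu(L_1([0,1])>0)\ge c,
\]
by \eqref{w} and Proposition~\ref{lowertail}. These bounds are deterministic, so it does not matter that $x$ is random. By scaling, both probabilities in \eqref{levy} are at least $c$ at such times, once $[x-\sqrt\tau,x+\sqrt\tau]\subset U$. Both limits must therefore equal $1$.

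We have shown that a.s.\ every open interval which meets $BZ_t$ meets the complement of $S(X_t)$ and has positive $L_t$-measure. The first property gives $BZ_t\subset\partial S(X_t)$. Hence the two sets are equal, and $\{X(t,\cdot)>0\}=S(X_t)\setminus BZ_t$ is the interior of $S(X_t)$. The second property and Theorem A(a) give $\operatorname{supp}L_t=BZ_t$. Every zero lies in the closure of the open set $S(X_t)^c$, so no zero is isolated.
\end{proof}

The next observation will convert a count of regular intervals into a bound involving $\ell$.

\begin{lemma}\label{ellreg}
Let $R'\ge1$, $x\in I\in\cD_k$ and $t-s\in[4^{-k-1},4^{-k}]$. If $\xi^{t,x}_s$ is $R'$-regular, then $\ell_s^{t}(I)\ge c(R')2^{-k\alpha}$.
\end{lemma}
\begin{proof}
For $z\in I$ we have $|z-x|\le2\sqrt\tau$. So \eqref{Fasym} gives $Z_s(z)\le C\xi^{t,x}_s(g)\le CR'$, and the positivity of $h$ gives $H_s(z)\ge c(R')\tau^{(\alpha-1)/2}$. Now integrate over $z\in I$.
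\end{proof}

\section{Proof of Theorem~\ref{main}}\label{haus}

Fix $t>0$ and put $\Lambda_t(A)=\cH^\varphi(A\cap BZ_t)$. The Hausdorff measure of a compact set is a Borel function of that set, so $\Lambda_t$ is a measurable function of $X_t$. We first compare $\Lambda_t$ with $L_t$ from both sides, and then show that the two are proportional.

\subsection{The Lower Bound}

\begin{proposition}\label{lower}
Almost surely, $L_t(A)\le C\Lambda_t(A)$ for all Borel sets $A$.
\end{proposition}
\begin{proof}
Let $k$ be large and $I\in\cD_k$. Put $n=\log k$, $s=t-(2^{-k}/n)^2$ and $\theta=c_1(n2^k)^\alpha$. By \eqref{ellbound}, $2\theta\ell_s(I)\le C_3n$ for a constant $C_3$. Then \eqref{condexp} gives
\[
E\big(e^{\theta L_t(I)}-1\big)\le E\big(2\theta\ell_s(I)e^{2\theta\ell_s(I)}\big)\le2\theta e^{C_3n}E(L_t(I)).
\]
Let $C_4=2(C_3+2)/c_1$, and call $I$ heavy if $L_t(I)\ge C_42^{-k\alpha}n^{1-\alpha}$. For heavy $I$ we have $\theta L_t(I)\ge2(C_3+2)n$. Since $z\le(e^z-1)e^{-z/2}$ for $z\ge0$,
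\[
E(L_t(I);\,I\text{ heavy})\le2k^{-2}E(L_t(I)).
\]
Sum over $I$ and $k$. The Borel--Cantelli lemma shows that a.s., for $L_t$-a.e.\ $x$, we have $L_t(I_k(x))\le C\varphi(2^{-k})$ for all large $k$.

Let $A_j$ be the set of $x$ for which this inequality holds for all $k\ge j$. An interval $U$ with $2^{-k-1}<|U|\le2^{-k}$ meets at most two members of $\cD_k$. Hence $L_t(U\cap A_j)\le C\varphi(|U|)$ for all sufficiently small intervals $U$. Applying this to covers of $A\cap BZ_t$ gives $L_t(A\cap A_j)\le C\Lambda_t(A)$. Now let $j\to\infty$.
\end{proof}

\subsection{The Upper Bound}

\begin{proposition}\label{upper}
$E(\Lambda_t(A))\le CE(L_t(A))$ for all Borel sets $A$.
\end{proposition}
\begin{proof}
It suffices to treat a dyadic interval $A$. Let $s_k=t-4^{-k}$ and $R'=e^2R$. Throughout, $m$ is a large integer and $k\ge m$.

\emph{Step 1: regular intervals.} For $I\in\cD_k$ with left endpoint $x_I$, define the stopping time
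\[
\sigma_I=\inf\{s\in[s_k,s_{k+1}]:\xi^{t,x_I}_s\text{ is $R'$-regular}\},\qquad\inf\emptyset=\infty .
\]
Call $I$ \emph{regular} if $\sigma_I<\infty$. The infimum is then attained, by continuity. By Lemma~\ref{ellreg} and \eqref{ellbound},
\begin{equation}\label{ellsigma}
c\,2^{-k\alpha}\le\ell_{\sigma_I}(I)\le C\,2^{-k\alpha}\qquad\text{if $I$ is regular}.
\end{equation}
If $x\in I$ and $s\in[s_k,s_{k+1}]$, then $|x-x_I|\le2\sqrt\tau$. So if $\xi^{t,x}_s$ is $R$-regular, then $\xi^{t,x_I}_s$ is $R'$-regular. Apply Proposition~\ref{regular} with $n=4m$, noting that $\rho_t([s_k,s_{k+1}])=\log4$. Almost surely, for large $m$ and all $x\in BZ_t$,
\begin{equation}\label{mostreg}
I_k(x)\text{ is regular for all but at most $m/2$ values of }k\in[m,4m).
\end{equation}

\emph{Step 2: good intervals.} Let $n$ be the power of two with $\frac{\log m}{4C_2}<n\le\frac{\log m}{2C_2}$, and let $d=\lceil m^{1/4}\rceil$. For $k\in[m,2m)$ put
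\[
a_k=c_22^{-(k+1)\alpha}n^{1-\alpha},\qquad\text{so that }\varphi(2^{-k})\le Ca_k .
\]
Call $I\in\cD_k$ \emph{good} if $\ell_{s_{k+d}}(I)\ge a_k/4$. This event belongs to $\cF_{s_{k+d}}$.

On $\{\sigma_I<\infty\}$ we have $\sqrt{t-\sigma_I}\in[2^{-k-1},2^{-k}]$. The strong Markov property, scaling and Proposition~\ref{lowertail} give there
\[
P(L_t(I)\ge a_k|\cF_{\sigma_I})\ge cm^{-1/2}.
\]
If $I$ is not good, then \eqref{condexp} with $\theta=c_12^{(k+d)\alpha}$ gives
\[
P(L_t(I)\ge a_k|\cF_{s_{k+d}})\le e^{-\theta a_k/2}\le\exp(-c2^{d\alpha})=o(m^{-1/2}).
\]
Hence, for large $m$, $P(I\text{ good}|\cF_{\sigma_I})\ge cm^{-1/2}$ on $\{\sigma_I<\infty\}$. Condition on $\cF_{s_{k+d}}$ and use \eqref{ellsigma} to obtain
\begin{equation}\label{trial}
E\big(L_t(I)1_{\{I\text{ good}\}}\big|\cF_{\sigma_I}\big)\ge p\,\ell_{\sigma_I}(I)\quad\text{on }\{\sigma_I<\infty\},\qquad\text{where }p=cm^{-1/2}.
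\end{equation}

\emph{Step 3: repeated trials.} Define a probability on $\Omega\times\R$ by
\[
Q(d\omega,dx)=P(d\omega)L_t(dx)/E(L_t(\R)).
\]
Let $\cG_k$ be the $\sigma$-field of sets $\bigcup_{I\in\cD_k}B_I\times I$ with $B_I\in\cF_{\sigma_I\wedge s_{k+1}}$. These $\sigma$-fields increase with $k$. The events
\[
\mathsf R_k=\{I_k(x)\text{ is regular}\},\qquad\mathsf G_k=\{I_k(x)\text{ is good}\}
\]
belong to $\cG_k$ and $\cG_{k+d}$ respectively. By optional stopping, \eqref{trial} says that $Q(\mathsf G_k|\cG_k)\ge p1_{\mathsf R_k}$. Let $k$ run through one residue class modulo $d$ in $[m,2m)$. Successive conditioning gives
\[
\int\prod_k(1-p)^{-1_{\mathsf R_k}}1_{\mathsf G_k^c}\,dQ\le1 .
\]
Let $\mathsf B_m$ be the set of $(\omega,x)$ for which at least $m/2$ of the intervals $I_k(x)$, $k\in[m,2m)$, are regular and none of these $m$ intervals is good. On $\mathsf B_m$ some residue class contains at least $m/(2d)$ regular indices. Therefore
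\begin{equation}\label{bad}
Q(\mathsf B_m)\le d(1-p)^{m/(2d)}\le d\exp(-cm^{1/4}).
\end{equation}

\emph{Step 4: the cover.} Let $\cC_m$ be the family of maximal good intervals in $\bigcup_{m\le k<2m}\cD_k$. Let $\cC_m'$ be the family of regular intervals $I\in\bigcup_{3m\le k<4m}\cD_k$ with $\{\omega\}\times I\subset\mathsf B_m$. Membership of $(\omega,x)$ in $\mathsf B_m$ depends on $x$ only through $I_{2m}(x)$. So \eqref{mostreg} shows that $\cC_m\cup\cC_m'$ covers $BZ_t$ for large $m$, a.s.

For $I\in\cD_k$, the event $\{I\in\cC_m\}$ belongs to $\cF_{s_{k+d}}$, since the larger intervals are tested earlier. On this event $\varphi(|I|)\le C\ell_{s_{k+d}}(I)$. The members of $\cC_m$ are disjoint, so
\[
E\Big(\sum_{I\in\cC_m,\,I\subset A}\varphi(|I|)\Big)\le CE\Big(\sum_{I\in\cC_m,\,I\subset A}L_t(I)\Big)\le CE(L_t(A)).
\]
The event $\{I\in\cC_m'\}$ belongs to $\cF_{\sigma_I\wedge s_{k+1}}$, because $2m+d\le3m$. On this event $\varphi(|I|)\le C(\log m)\ell_{\sigma_I}(I)$, by \eqref{ellsigma}. Hence, by \eqref{bad},
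\[
E\Big(\sum_{I\in\cC_m'}\varphi(|I|)\Big)\le C(\log m)E\Big(\sum_{I\in\cC_m'}L_t(I)\Big)\le Cm(\log m)\,Q(\mathsf B_m)E(L_t(\R))\longrightarrow0 .
\]
Almost surely, $\Lambda_t(A)$ is at most the lower limit of the sum of $\varphi(|I|)$ over those $I\in\cC_m\cup\cC_m'$ which lie in $A$. Fatou's lemma finishes the proof.
\end{proof}

\subsection{Identification of the Measure}

\begin{proof}[Proof of Theorem~\ref{main}]
Restricting to the event that there is exactly one cluster, and then using Proposition~\ref{upper} and \eqref{mean}, we get
\[
e^{-2}\N_0(\Lambda_1(A))\le E_{\delta_0}(\Lambda_1(A))\le CE_{\delta_0}(L_1(A))\le C\int_Ah(x)\,dx .
\]
So the mean measure of $\Lambda_1$ under $\N_0$ has a density $\tilde h$ with $0\le\tilde h\le Ch$. Since $\varphi$ is regularly varying of index $\alpha$, we have $\cH^\varphi(rA)=r^\alpha\cH^\varphi(A)$. Thus $\Lambda$ scales in the same way as $L$, and the mean measure of $\Lambda_\tau$ under $\N_0$ has density
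\[
\tilde h_\tau(y)=\tau^{(\alpha-3)/2}\tilde h(y/\sqrt\tau).
\]

Next we check that $\Lambda$ obeys \eqref{decomp}. Let $BZ^i$ and $\Lambda^i$ be the boundary and its Hausdorff measure for the $i$th cluster at time $\tau$. A point belongs to $BZ_\tau$ exactly when all the cluster densities vanish there and it lies in the support of some cluster. That is,
\[
BZ_\tau=\bigcup_i\{x\in BZ^i:X^j(\tau,x)=0\text{ for all }j\ne i\}.
\]
Given the roots, the clusters are independent. Each $BZ^j$ has finite $\cH^\varphi$-measure and so is Lebesgue null, while $\Lambda^i$ has an absolutely continuous mean measure. Hence $\Lambda^i(BZ^j)=0$ a.s.\ for $i\ne j$, and the union is disjoint up to a $\cH^\varphi$-null set. This is \eqref{decomp} for $\Lambda$. As in \eqref{mean}, for every finite measure $\nu$,
\begin{equation}\label{meanLambda}
E_\nu(\Lambda_\tau(A))=\int_A\nu(\tilde h_\tau(x-\cdot))\,e^{-\nu(V_\tau(x-\cdot))}\,dx .
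\end{equation}

We use the following form of the Palm formula \cite[Theorem 4.1.3]{DP}. If $f,u_0\ge0$ are bounded and Borel, $u_r$ solves $\partial_ru=\frac12u''-\frac12u^2$ with initial value $u_0$, and $B$ is a Brownian motion, then
\[
\N_0\big(X_b(f)e^{-X_b(u_0)}\big)=E_0^B\Big(f(B_b)\exp\Big(-\int_0^bu_{b-s}(B_s)\,ds\Big)\Big).
\]
Let $T>1/2$ and $b=T-1/2$. Apply the Markov property of $\N_0$ at time $b$, then \eqref{meanLambda}, and then this formula with $u_r=V_{1/2+r}(x-\cdot)$. For a.e.\ $x$ we obtain
\begin{align*}
\tilde h_T(x)&=\N_0\Big(X_b(\tilde h_{1/2}(x-\cdot))\,e^{-X_b(V_{1/2}(x-\cdot))}\Big)\\
&=E^B_x\Big(\tilde h_{1/2}(B_b)\exp\Big(-\int_0^bV_{T-s}(B_s)\,ds\Big)\Big).
\end{align*}
By the Feynman--Kac formula, the last expression is a classical solution of the parabolic equation in \eqref{hode} for $T>1/2$. So $\tilde h$ has a $C^2$ version, and by self-similarity this version solves the ordinary differential equation in \eqref{hode}. The Wronskian identity for the two solutions $h$ and $\tilde h$ gives
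\[
(\tilde h/h)'(y)=\beta\,e^{-y^2/2}h(y)^{-2}
\]
for some real $\beta$. The ratio $\tilde h/h$ is bounded, whereas $e^{-y^2/2}h^{-2}$ is not integrable, by Lemma~\ref{profiles}. Therefore $\beta=0$, and $\tilde h=\kappa h$ for a universal constant $\kappa\in[0,\infty)$.

Comparing \eqref{meanLambda} with \eqref{mean}, we now have, for every $s<t$ and every dyadic interval $A$,
\[
E(\Lambda_t(A)|\cF_s)=\kappa E(L_t(A)|\cF_s)\quad\text{a.s.}
\]
Letting $s\uparrow t$ gives $\Lambda_t(A)=\kappa L_t(A)$ a.s. The finite measures $\Lambda_t$ and $\kappa L_t$ thus agree a.s. Proposition~\ref{lower} and $E(L_t(\R))>0$ show that $\kappa>0$. Finally, on $\{X_t\ne0\}$ the set $BZ_t$ is non-empty, so $L_t(\R)>0$ by Theorem~\ref{holes}.
\end{proof}

\section{Uniformity in Time}\label{time}

We construct the continuous version of $L$ by showing that $\ell^t_s$ converges as $s\uparrow t$, locally uniformly in $t$.

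\begin{lemma}\label{sqrt}
Let $(Y_s)_{s_0\le s\le s_1}$ be a non-negative continuous martingale with $d\langle Y\rangle_s\le q(s)Y_s\,ds$, where $q\ge0$ is deterministic and $\int_{s_0}^{s_1}q\le a$. Then for $\varepsilon>0$,
\[
P\Big(\sup_s\big|\sqrt{Y_s}-\sqrt{Y_{s_0}}\big|\ge\varepsilon\Big)\le2e^{-\varepsilon^2/(8a)}.
\]
\end{lemma}
\begin{proof}
Condition on $\cF_{s_0}$, put $b=\sqrt{Y_{s_0}}$, and stop when $|\sqrt Y-b|$ first equals $\varepsilon$. Up to this time the quadratic variation is at most $a(b+\varepsilon)^2$. At this time $|Y-b^2|=\varepsilon(\sqrt Y+b)\ge\varepsilon(b+\varepsilon)/2$. Apply the exponential inequality for continuous martingales.
\end{proof}

\begin{proposition}\label{version}
Almost surely, $\bar L_t(J)=\lim_{s\uparrow t}\ell^t_s(J)$ exists for all $t>0$ and all bounded intervals $J$. For each $K>1$ there is $\tau_0(\omega,K)>0$ such that
\begin{equation}\label{rate}
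\Big|\sqrt{\bar L_t(J)}-\sqrt{\ell^t_{t-\tau}(J)}\Big|\le C\tau^{\alpha/4}\sqrt{\log(1/\tau)}
\end{equation}
for all $t\in[1/K,K]$, $J\subset[-K,K]$ and $\tau\le\tau_0$. Moreover $\bar L_t([a,b])$ is jointly continuous in $(t,a,b)$, and for every $t>0$, $\bar L_t$ extends to an atomless measure supported on $BZ_t$.
\end{proposition}
\begin{proof}
Consider times $t'\in[1/K,K+1]$ and intervals $J'\subset[-K-1,K+1]$ such that $t'$ and the endpoints of $J'$ lie in $2^{-10k}\Z$. There are at most $C(K)2^{30k}$ such pairs. By Lemma~\ref{bracket}, we may apply Lemma~\ref{sqrt} to $\ell^{t'}_s(J')$ on $[t'-2\cdot4^{-k},t'-4^{-k-1}]$ with $a=C2^{-k\alpha}$. Take $\varepsilon^2=200ak$, and note that $2^{30}<e^{25}$. Almost surely, for large $k$ and all these pairs, the oscillation of $\ell^{t'}_s(J')^{1/2}$ on this time interval is at most $C\sqrt k\,2^{-k\alpha/2}$.

Given $t$ and $J$, choose such a pair with $0\le t'-t\le2^{-10k}$ and with the endpoints of $J'$ within $2^{-10k}$ of those of $J$. Let $X^*=1+\sup_sX_s(\R)<\infty$. For $\tau\le1$ we have $H_s(x)\le CX^*\tau^{-3/2}$ and
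\[
|\partial_t\ell^t_s(J)|\le X^*\|\partial_\tau h_\tau\|_1+(X^*)^2\|h_\tau\|_1\|\partial_\tau V_\tau\|_\infty\le C(X^*)^2\tau^{-3}.
\]
Hence $|\ell^t_s(J)-\ell^{t'}_s(J')|\le C(X^*)^22^{-4k}$ for $s\in[t-4^{-k},t-4^{-k-1}]$. For large $k$, the oscillation of $\ell^t_s(J)^{1/2}$ on this interval is therefore also at most $C\sqrt k\,2^{-k\alpha/2}$. Summing over $k$ gives the existence of the limit and \eqref{rate}. For fixed $\tau$, $\ell^t_{t-\tau}([a,b])$ is continuous in $(t,a,b)$, so the same is true of its locally uniform limit. Being non-negative and additive, $\bar L_t$ extends to an atomless measure.

It remains to show that $\bar L_t(J)=0$ for every compact interval $J$ disjoint from $BZ_t$. Either $X(t,\cdot)>0$ on $J$, or $J$ is disjoint from $S(X_t)$. In the first case joint continuity shows that $\sqrt\tau Z_s(x)$ is bounded away from $0$ on $J$ as $s\uparrow t$. Since $H_s(x)\le CX^*\tau^{-3/2}$, we get $\ell^t_s(J)\to0$.

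For the second case, fix a compact interval $J_1$ with rational endpoints, and let $\mathsf P_u$ be the heat semigroup. The martingale $Y_s=X_s(\mathsf P_{t'-s}1_{J_1})$ satisfies $d\langle Y\rangle_s\le Y_s\,ds$ and $Y_{t'}=X_{t'}(J_1)$. By Lemma~\ref{sqrt} and the Borel--Cantelli lemma, a.s., for large $k$ and all $t'\in2^{-10k}\Z\cap[1/K,K+1]$,
\[
\tfrac13X_s(J_1)\le Y_s\le2X_{t'}(J_1)+Ck4^{-k}\qquad(t'-2\cdot4^{-k}\le s\le t').
\]
Now choose $J_1$ so that it contains $J$ in its interior and $X(t,\cdot)=0$ on $J_1$. With $t'$ chosen as before, H\"older continuity gives $X_{t'}(J_1)=O(4^{-k})$. So $X_s(J_1)=O(k4^{-k})$ at $s=t-4^{-k}$. By the Gaussian decay of $h$, the mass outside $J_1$ contributes $o(1)$ to $\ell^t_s(J)$. Thus
\[
\ell^t_s(J)\le\|h_\tau\|_1X_s(J_1)+o(1)=O(k2^{-k\alpha})+o(1)\longrightarrow0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{alltimes}]
(a) For each fixed $t$, $\bar L_t=L_t$ a.s.\ by martingale convergence. Proposition~\ref{version} and the local boundedness of the supports show that $\bar L$ is weakly continuous. We use this version, and fix $\omega$ outside the null sets of Propositions~\ref{regular} and \ref{version}. Let $t>0$ be arbitrary.

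Take $\tau=|J|^2$ in \eqref{rate} and use \eqref{ellbound}. This gives $\bar L_t(J)\le C|J|^\alpha\log(1/|J|)$ for all small intervals $J$. If $\bar L_t(U)>0$, the mass distribution principle yields $\dim(U\cap BZ_t)\ge\alpha$.

For the upper bounds, let $J$ be a dyadic interval. Let $\mathcal J_k$ consist of those $I\in\cD_k$, $I\subset J$, which contain a point $x$ with
\[
\rho_t\{s\in[t-4^{-k},t-4^{-k-1}]:\xi^{t,x}_s\text{ is $R$-regular}\}\ge1 .
\]
The whole time interval has $\rho_t$-measure $\log4$, and $\log4-1>1/10$. By Proposition~\ref{regular}, each $x\in J\cap BZ_t$ therefore has $I_k(x)\in\mathcal J_k$ for infinitely many $k$. By Lemma~\ref{ellreg} and \eqref{rate}, for large $k$,
\[
c\,2^{-k\alpha}|\mathcal J_k|\le\int_{t-4^{-k}}^{t-4^{-k-1}}\ell^{t}_s(J)\,\rho_t(ds)\le C\big(\bar L_t(J)+k2^{-k\alpha}\big).
\]
Hence $\sum_k|\mathcal J_k|2^{-k\beta}<\infty$ for every $\beta>\alpha$, and for every $\beta>0$ if $\bar L_t(J)=0$. So $\dim(J\cap BZ_t)\le\alpha$ always, and this dimension is $0$ if $\bar L_t(J)=0$. Every open set is a countable union of dyadic intervals, and the dichotomy follows.

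The set $\{t>0:\bar L_t(\R)>0\}$ is open by continuity. By Theorem~\ref{holes} and Fubini's theorem, it a.s.\ contains almost every $t$ with $X_t\ne0$.

(b) Choose $a<b$ such that $X(1,\cdot)>0$ on $[a,b]$ with positive probability, and argue conditionally on $\cF_1$ on this event. Let $z=(a+b)/2$. In law, $X_{1+s}=X^1_s+X^2_s$, where $X^1$ and $X^2$ are independent, $X^2$ starts from the restriction of $X_1$ to the middle third of $[a,b]$, and $X^1$ starts from the remaining mass.

By \eqref{DIP} and scaling, with probability tending to $1$ as $\varepsilon\downarrow0$, the density of $X^2$ vanishes at $a$ and $b$ and that of $X^1$ vanishes at $z$ throughout $(0,\varepsilon]$. Together with the continuity of $X$, this shows that for small $\varepsilon$ the event
\[
\{X^1(s,a)>0\text{ and }X^1(s,b)>0\text{ for all }s\in(0,\varepsilon],\ \ X^1(\varepsilon,z)=0\}
\]
has positive probability. Independently, $X^2(\varepsilon,z)=0$ with positive probability.

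On the intersection of these events, let $T$ be the first time after $1$ at which $X$ has a zero in $[a,b]$. Then $1<T\le1+\varepsilon$, and $X(T,\cdot)$ is positive at $a$ and $b$. So $BZ_T$ meets $U=(a,b)$. For $1\le s<T$ we have $U\cap BZ_s=\emptyset$, and hence $\bar L_s(U)=0$. By Proposition~\ref{version}, $\bar L_T(U)=0$, and part (a) gives $\dim(U\cap BZ_T)=0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{DIP} D.~A. Dawson, I. Iscoe and E.~A. Perkins. Super-Brownian motion: path properties and hitting probabilities. \emph{Probab. Theory Related Fields} 83 (1989), 135--205.
\bibitem{DP} D.~A. Dawson and E.~A. Perkins. Historical processes. \emph{Mem. Amer. Math. Soc.} 93 (1991), no.~454.
\bibitem{Hong} J. Hong. On the boundary local time measure of super-Brownian motion. arXiv:2001.09137.
\bibitem{HMP} J. Hong, L. Mytnik and E. Perkins. On the topological boundary of the range of super-Brownian motion. Extended version, arXiv:1809.04238.
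\bibitem{H} T. Hughes. A boundary local time for one-dimensional super-Brownian motion and applications. \emph{Electron. J. Probab.} 24 (2019). Numbering refers to arXiv:1804.08687.
\bibitem{HP} T. Hughes and E. Perkins. On the boundary of the zero set of super-Brownian motion and its local time. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 55 (2019), 2395--2422. Numbering refers to arXiv:1802.03681.
\bibitem{KS} N. Konno and T. Shiga. Stochastic partial differential equations for some measure-valued diffusions. \emph{Probab. Theory Related Fields} 79 (1988), 201--225.
\bibitem{LG} J.-F. Le Gall. \emph{Spatial Branching Processes, Random Snakes and Partial Differential Equations}. Birkh\"auser, 1999.
\bibitem{LGP} J.-F. Le Gall and E.~A. Perkins. The Hausdorff measure of the support of two-dimensional super-Brownian motion. \emph{Ann. Probab.} 23 (1995), 1719--1747.
\bibitem{LS} P.-S. Li and Z. Sun. Pathwise nonuniqueness among nonnegative solutions to the density SPDE of super-Brownian motion. arXiv:2612.17220.
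\bibitem{MMP} C. Mueller, L. Mytnik and E. Perkins. On the boundary of the support of super-Brownian motion. \emph{Ann. Probab.} 45 (2017), 3481--3534. Numbering refers to arXiv:1512.08610.
\bibitem{P89} E. Perkins. The Hausdorff measure of the closed support of super-Brownian motion. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 25 (1989), 205--224.
\bibitem{P} E. Perkins. Dawson--Watanabe superprocesses and measure-valued diffusions. In \emph{Lectures on Probability Theory and Statistics (Saint-Flour, 1999)}, Lecture Notes in Math. 1781, Springer, 2002.
\bibitem{TW} S.~J. Taylor and J.~G. Wendel. The exact Hausdorff measure of the zero set of a stable process. \emph{Z. Wahrsch. Verw. Gebiete} 6 (1966), 170--180.
\end{thebibliography}

\end{document}
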